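\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{geometry,amssymb,amsmath,mathrsfs,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\cone}{\mathsf{Cone}}
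\DeclareMathOperator{\coh}{\mathsf{coh}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\add}{\mathsf{add}}
\renewcommand{\mod}{\operatorname{\mathsf{mod}}}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BU}{\mathbb{U}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\lot}{\otimes^{\mathbf L}}
\newcommand{\xto}{\xrightarrow}

\begin{document}
\title[Classification of extriangulated structures]
{Extriangulated structures are classified by fundamental classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all extriangulated structures, and more generally all
$n$-exangulated structures, on an idempotent complete additive category $\CC$.
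Such a structure amounts to a duality $M\mapsto M^\dagger$ between Serre
subcategories of coherent right and left $\CC$-modules, together with a
fundamental class: a family of nondegenerate elements
$\theta_M\in\Tor_{n+1}(M,M^\dagger)$ subject to linear conditions.
No enhancement is assumed.
The theorem unifies Enomoto's classification of exact structures with the
description of triangulations by Heller and D\'iaz Cabrera--Muro.
It follows that the realizations of a given extension bifunctor form a torsor
under the units of an explicit commutative ring.
We then compare with exact dg structures. We answer a question of Ogawa on
lifting Quillen exact structures. In finite type, we characterize the algebraic
extriangulated structures by Hochschild homology and classify them by partial
matchings of simple modules.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Nakaoka and Palu \cite{NP19} introduced extriangulated categories as a common
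framework for exact and triangulated categories. Herschend, Liu and Nakaoka
\cite{HLN21} extended this to $n$-exangulated categories, of which
extriangulated categories are the case $n=1$. In each case the structure is
additional data on an additive category $\CC$, and a basic problem is to
determine all the structures that a given $\CC$ carries.

Two rather different answers are known in special cases. The first uses
Auslander's defects. Enomoto \cite{Eno18} showed that an exact structure is
determined by its Serre subcategory of defects, and he identified the
subcategories which occur. Klapproth \cite{Kla24} did the same for $n$-exact
structures. Recently Ogawa \cite{Oga26} proved that the exact dg structures, in
the sense of Chen \cite{Che24}, on a connective dg category $\A$ correspond to
the bi-Serre subcategories of a category $\CC_2(\A)$. Defects also classify the
substructures of a structure that is already given \cite{Eno21,HMZZ21}.

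The second answer concerns triangulated categories. There every finitely
presented module is a defect, so the category of defects carries no information.
Heller \cite{Hel68} parametrized pretriangulations by isomorphisms
$\Sigma\cong\Omega^{-3}$ on the stable module category; see \cite{GKO13} for the
higher version. The octahedral axiom is a further restriction \cite{CIL26}.
It was expressed in these terms by He and Le \cite{HL26}, relative to a known
triangulation, and by D\'iaz Cabrera and Muro \cite{DM26b}, through a secondary
operation.

Each of these results presupposes something: that conflations are exact
sequences, or that a dg category, an ambient structure or a suspension is
given. We solve the problem without such assumptions. A \emph{bi-Serre duality}
on $\CC$ is a duality $M\mapsto M^\dagger$ from a Serre subcategory $\CM$ of
coherent right $\CC$-modules onto a Serre subcategory of coherent left
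$\CC$-modules. A \emph{fundamental class} of dimension $n+1$ is a family
\[
\theta_M\in\Tor_{n+1}^{\CC}(M,M^\dagger)\qquad(M\in\CM)
\]
which is natural in $M$, additive on short exact sequences and nondegenerate.
The first two conditions are linear in $\theta$. The third says that $M$ is
finitely resolved up to degree $n+1$, that $\Ext^i(M,\CC)=0$ for
$1\leq i\leq n$, and that $\theta_M$ is a stable isomorphism
$\Tr\Omega^nM\to M^\dagger$. All of these conditions refer only to modules
over $\CC$.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:A}
Let $\CC$ be a skeletally small idempotent complete additive category and let
$n\geq1$. There is a bijection between the isomorphism classes of
\begin{enumerate}[label=\textup{(\alph*)}]
\item $n$-exangulated structures $(\BE,\fs)$ on $\CC$;
\item bi-Serre dualities $(\CM,\dagger)$ on $\CC$ equipped with a fundamental
class $\theta$ of dimension $n+1$.
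\end{enumerate}
\end{theorem}

The duality gives the bifunctor,
$\BE(C,A)=\int^{M}M(C)\otimes M^\dagger(A)$, and the fundamental class gives the
realization. The proof uses Mac Lane's description of torsion products by finite
complexes of projectives \cite[\S V.7]{Mac63}, which allows us to read a
conflation as a cycle. Its main step is Proposition~\ref{prop:cone}: the mapping
cone axiom is equivalent to the additivity of $\theta$. For exact structures the
pair $(\dagger,\theta)$ is determined by $\CM$, and Enomoto's theorem results.
For triangulations $\theta$ is Heller's isomorphism, and additivity takes the
place of the operation of D\'iaz Cabrera--Muro.

Linearity determines how far $\BE$ is from determining $\fs$.

\begin{theorem}[Theorem~\ref{thm:torsor}]\label{thm:B}
Let $(\BE,\fs)$ be an $n$-exangulated structure on $\CC$ with category of
defects $\CM$. The realizations $\fs'$ for which $(\BE,\fs')$ is
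$n$-exangulated form a torsor under the units of a commutative ring
$\mathsf Z(\CM)$, which depends only on the subcategory $\CM$.
\end{theorem}

For triangulated categories this is a form of the exact lifting criterion
\cite[Theorem~B]{HL26}.

Finally we locate Ogawa's classification inside ours. The fundamental class of
an exact dg category is the image of the coevaluation of its defects. This
answers the question at the end of \cite{Oga26}: a Quillen exact structure on
$H^0(\A)$ lifts to $\A$ exactly when its defects lie in $\CC_2(\A)$
(Corollary~\ref{cor:lift}). In finite type we can also let $\A$ vary.

\begin{theorem}[Theorem~\ref{thm:finite}]\label{thm:C}
Let $\Lambda$ be a finite-dimensional algebra over an algebraically closed
field $k$. A $k$-linear extriangulated structure on $\proj\Lambda$ comes from a
$k$-linear exact dg category if and only if its fundamental class comes from
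Hochschild homology. Up to isomorphism, these structures correspond bijectively
to the injective partial maps $S\mapsto S^\dagger$ from simple right modules to
simple left modules such that, for each $S$ in the domain, either $S$ and
$S^\dagger$ are projective, or $\Ext^1(S,\Lambda)=0$ and
$S^\dagger\cong\Tr\Omega S$.
\end{theorem}

The map $S\mapsto S^\dagger$ records the end terms of the almost split
conflations. Theorem~\ref{thm:C} extends both Enomoto's description of exact
structures of finite type by $2$-regular simple modules \cite{Eno18} and, at the
level of homotopy categories, Muro's description of finite algebraic
triangulated categories \cite{Mur22}. Non-algebraic structures of finite type
exist by \cite{DM26a,HL26}.

\medskip\noindent{\bf Notation and conventions.}
Throughout, $\CC$ is a skeletally small idempotent complete additive category,
$n\geq1$ and $d=n+1$. Right modules are contravariant additive functors to
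abelian groups, and left modules are covariant ones. We identify $X\in\CC$ with
$\CC(-,X)$ and put $X^*=\CC(X,-)$. Unadorned $\otimes$, $\Tor$ and $\Ext$ are
taken over $\CC$.

For a right module $M$, an element $p\in M(C)$ is a morphism $C\to M$. For a
left module $N$, an element $q\in N(A)=A\otimes N$ is a morphism $A^*\to N$.
We call $p$ or $q$ a \emph{generator} if this morphism is surjective. The
actions of $c\colon C'\to C$ and $a\colon A\to A'$ are written $pc$ and $aq$.
We write $\sHom$ for morphisms modulo those factoring through a projective
module.

A module is \emph{coherent} if it is finitely generated and all its finitely
generated submodules are finitely presented. The category $\coh\CC$ of coherent
right modules is closed under kernels, cokernels and extensions
\cite[Proposition~2.7]{Eno21}. Apart from projective resolutions, a
\emph{complex} means a complex $X_d\xto{\partial_d}\cdots\xto{\partial_1}X_0$
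in $\CC$.

\section{On conflations and torsion products}

\subsection{Exangulated structures}

Let $f\colon X\to Y$ be a chain map with $X_d=Y_d$ and $f_d=\id$. Its
\emph{mapping cone} $\cone(f)$ has the term $X_{d-1}$ in degree $d$, the terms
$X_{i-1}\oplus Y_i$ in degrees $i<d$, and the differential
$\begin{psmallmatrix}-\partial&0\\ f&\partial\end{psmallmatrix}$.

\begin{definition}[{\cite[Definitions~2.22 and 2.32]{HLN21}}]
An \emph{$n$-exangulated structure} on $\CC$ consists of a biadditive functor
$\BE$ on $\CC^{\op}\times\CC$ and a \emph{realization} $\fs$. The latter assigns
to each $\delta\in\BE(C,A)$ a class $\fs(\delta)$ of complexes with $X_d=A$ and
$X_0=C$, taken up to homotopy equivalences which are the identity on $A$ and
$C$. For $X\in\fs(\delta)$, one calls $X$ a \emph{conflation}, $\partial_d$ an
\emph{inflation} and $\partial_1$ a \emph{deflation}. The axioms are as follows.
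\begin{enumerate}[leftmargin=45pt]
\item[(R0)] If $X\in\fs(\delta)$, $Y\in\fs(\rho)$ and $a_*\delta=c^*\rho$, there
is a chain map $f\colon X\to Y$ with $f_d=a$ and $f_0=c$.
\item[(R1)] For $X\in\fs(\delta)$, the sequences
$X_d\to\cdots\to X_0\xto{\delta}\BE(-,A)$ and
$X_0^*\to\cdots\to X_d^*\xto{\delta}\BE(C,-)$ are exact.
\item[(R2)] The complex $A\xto{\id}A\to0\to\cdots\to0$ realizes $0\in\BE(0,A)$,
and dually.
\item[(EA1)] Deflations are closed under composition, and so are inflations.
\item[(EA2)] If $Y\in\fs(\rho)$ and $X\in\fs(c^*\rho)$, there is
$f\colon X\to Y$ with $f_d=\id$, $f_0=c$ and
$\cone(f)\in\fs((\partial^X_d)_*\rho)$.
\item[(EA2$^{\op}$)] Axiom (EA2) holds in $\CC^{\op}$.
\end{enumerate}
An \emph{isomorphism} of structures is a natural isomorphism $\BE\to\BE'$
compatible with the realizations.
\end{definition}

For $n=1$ these are precisely the extriangulated structures
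\cite[Proposition~4.3]{HLN21}.

\subsection{Marked complexes}

Let $M$ be a right module and $N$ a left module.

\begin{definition}
A \emph{marked complex} for $(M,N)$ is a triple $(X,p,q)$, where $X$ is a
complex, $p\in M(X_0)$, $q\in N(X_d)$, $p\partial_1=0$ and $\partial_dq=0$.
It is \emph{resolving}, respectively \emph{coresolving}, if the first,
respectively the second, of the sequences
\[
X_d\to\cdots\to X_0\xto{p}M\to0,\qquad X_0^*\to\cdots\to X_d^*\xto{q}N\to0
\]
is exact. It is \emph{exact} if it is both.

Choose a projective resolution $P\to M$ and a chain map $g\colon X\to P$ over
$M$. The \emph{class} of the marked complex is
\[
[X,p,q]=[g_dq]\in H_d(P\otimes N)=\Tor_d(M,N).
\]
A \emph{model} of $\theta\in\Tor_d(M,N)$ is an exact marked complex of class
$\theta$. We call $\theta$ \emph{nondegenerate} if it has a model.
\end{definition}

The class is well defined because $g$ is unique up to homotopy, and it is
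natural in $M$ and $N$. A \emph{morphism} $(X,p,q)\to(Y,p',q')$ is a chain map
$f$ with $p'f_0=p$ and $f_dq=q'$. Its source and target have the same class.

\begin{remark}\label{rem:symmetry}
The triple $(X^*,q,p)$ is a marked complex over $\CC^{\op}$. Let $Q\to N$ be a
projective resolution. The identity of $X$ defines a $d$-cycle of
$X\otimes X^*$, and hence of $P\otimes Q$. Its images in $P\otimes N$ and
$M\otimes Q$ represent $[X,p,q]$ and $[X^*,q,p]$, up to signs depending only on
$d$. We normalize the isomorphism
$\Tor_d^{\CC}(M,N)\cong\Tor_d^{\CC^{\op}}(N,M)$ so that the two classes agree.
The notions above are then left--right symmetric; compare
\cite[\S\S V.7--V.8]{Mac63}.
\end{remark}

\begin{lemma}\label{lem:lift}
Let $(X,p,q)$ be coresolving and $(Y,p',q')$ resolving, and suppose that they
have the same class. If $c\colon X_0\to Y_0$ and $a\colon X_d\to Y_d$ satisfy
$p'c=p$ and $aq=q'$, there is a chain map $f\colon X\to Y$ with $f_0=c$ and
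$f_d=a$.
\end{lemma}
\begin{proof}
Extend $Y$ to a projective resolution $P$ of $M$, and extend $c$ to a chain map
$g\colon X\to P$. Then $q'-g_dq=\partial y$ for some $y\in P_{d+1}\otimes N$.
Since $q$ is a generator, $y=tq$ for some $t\colon X_d\to P_{d+1}$. Thus
$(a-g_d-\partial t)q=0$. Since $X$ is coresolving,
$a-g_d-\partial t=s\partial_d$ for some $s\colon X_{d-1}\to Y_d$. Put $f_d=a$,
$f_{d-1}=g_{d-1}+\partial s$, and $f_i=g_i$ for $i<d-1$. This is a chain map,
and $f_0=c$ because $d\geq2$.
\end{proof}

Let $Y_d\to\cdots\to Y_0\to M\to0$ be exact with $Y_i\in\CC$, and put
$T=\Cok(Y_{d-1}^*\to Y_d^*)$. This is the transpose $\Tr\Omega^nM$ of
\cite{AB69}. The $d$-cycles of $Y\otimes N$ are the morphisms $T\to N$. Such a
cycle vanishes in $\Tor_d(M,N)$ exactly when it comes from
$(\Ker\partial_d)\otimes N$, that is, when it factors through some $U^*$. Hence
\begin{equation}\label{eq:transpose}
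\Tor_d(M,-)\cong\sHom(T,-).
\end{equation}

\begin{proposition}\label{prop:nondeg}
An element $\theta\in\Tor_d(M,N)$ is nondegenerate if and only if the following
conditions hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $M$ has a projective resolution whose terms in degrees $\leq d$ lie in
$\CC$, and $\Ext^i(M,\CC)=0$ for $0<i<d$.
\item $N$ is finitely presented, and $\psi\mapsto\psi_*\theta$ is an isomorphism
$\sHom(N,-)\to\Tor_d(M,-)$.
\end{enumerate}
In this case:
\begin{enumerate}
\item every presentation $X_1\to X_0\to M\to0$ with $X_0,X_1\in\CC$ extends to a
model of $\theta$;
\item for all generators $p\in M(C)$ and $q\in N(A)$, there is a model $(X,p,q)$
of $\theta$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{eq:transpose} and the Yoneda lemma, the map in (ii) is invertible if
and only if $\theta$ is a stable isomorphism $T\to N$. A model therefore gives
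(i) and (ii).

Assume (i) and (ii). We prove (1), which also shows that $\theta$ is
nondegenerate. By Schanuel's lemma the presentation extends to an exact sequence
$Y_d\to\cdots\to Y_0\xto{p}M\to0$ with $Y_i\in\CC$. Write $\theta=[Y,p,q]$. We
may add to $Y_d$ a summand on which $\partial$ vanishes and mark it by a
generator of $N$. The class does not change, because the projection is a
morphism of marked complexes. So we may assume that the stable isomorphism
$q\colon T\to N$ is surjective. It then splits, and its kernel is finitely
generated projective. Thus $T=U^*\oplus N$ with $U\in\CC$.

Lift $U^*\to T$ to $Y_d^*$, and let $X_d^*\subseteq Y_d^*$ be the preimage of
the summand $N$. This gives $Y_d=U\oplus X_d$ with $\partial|_U=0$ and
$q\in N(X_d)$. Deleting $U$ leaves a resolving marked complex $X$ of class
$\theta$ with $\Cok(X_{d-1}^*\to X_d^*)=N$. It is coresolving by (i), and it has
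the prescribed terms in degrees $0$ and $1$.

For (2), use (1) to find a model $(Y,p,q_0)$. Add $A\xto{\id}A$ in degrees $d$
and $d-1$, with the mark $(q_0,0)$. Since $q=aq_0$ and $q_0=bq$ for suitable $a$
and $b$, two elementary automorphisms of $Y_d\oplus A$ carry $(q_0,0)$ to
$(q_0,q)$ and then to $(0,q)$. In the resulting model the projection
$Y_d\oplus A\to Y_d$ kills the mark, so it factors through $\partial_d$. Hence
the contractible complex $Y_d\xto{\id}Y_d$ splits off in degrees $d$ and $d-1$.
Its complement is a model with marks $p$ and $q$.
\end{proof}

\subsection{Bi-Serre dualities}

\begin{definition}
A \emph{bi-Serre duality} $(\CM,\dagger)$ consists of a Serre subcategory $\CM$
of $\coh\CC$ and a fully faithful additive functor
$\dagger\colon\CM^{\op}\to\coh\CC^{\op}$ whose essential image is a Serre
subcategory. We put
\[
\BE_\dagger(C,A)=\int^{M\in\CM}M(C)\otimes_{\mathbb Z}M^\dagger(A).
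\]
This group is generated by biadditive symbols $\langle p,q\rangle$, with
$p\in M(C)$ and $q\in M^\dagger(A)$, subject to
$\langle\phi p,q'\rangle=\langle p,\phi^\dagger q'\rangle$ for
$\phi\colon M\to M'$ and $q'\in M'^\dagger(A)$.
\end{definition}

The functor $\dagger$ is exact, being an equivalence of abelian categories onto
its image. A quasi-inverse is a bi-Serre duality on $\CC^{\op}$ with the same
bifunctor. We call a symbol $\langle p,q\rangle$ \emph{reduced} if both $p$ and
$q$ are generators.

\begin{lemma}\label{lem:symbols}
\begin{enumerate}
\item If $p$ is a generator, then
$\langle p,-\rangle\colon M^\dagger\to\BE_\dagger(C,-)$ is injective. If $q$ is
a generator, then $\langle-,q\rangle\colon M\to\BE_\dagger(-,A)$ is injective.
\item Every element of $\BE_\dagger(C,A)$ is a reduced symbol.
\item Up to isomorphism, $\CM$ consists of the finitely generated submodules of
the modules $\BE_\dagger(-,A)$. The map $q\mapsto\langle-,q\rangle$ is an
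isomorphism $M^\dagger(A)\to\Hom(M,\BE_\dagger(-,A))$.
\item Let $\langle p,q\rangle$ and $\langle p',q'\rangle$ be reduced symbols on
$M$ and $M'$ with $a_*\langle p,q\rangle=c^*\langle p',q'\rangle$. There is a
unique $\phi\colon M\to M'$ with $\phi p=p'c$ and $\phi^\dagger q'=aq$. In
particular, the expression in \textup{(2)} is unique up to isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
The image of a morphism from $C$ to an object of $\CM$ lies in $\CM$. Hence the
quotients $C/K\in\CM$ form a cofiltered system, and
$M(C)=\varinjlim\Hom(C/K,M)$ for $M\in\CM$. By the Yoneda lemma,
\[
\BE_\dagger(C,-)=\varinjlim\,(C/K)^\dagger .
\]
The transition maps are injective. This proves the first half of (1), and the
second half is dual. It also shows that every element is a symbol
$\langle p,q\rangle$ with $p$ a generator. The submodule of $M^\dagger$
generated by $q$ is the dual of a quotient of $M$, and passing to this quotient
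proves (2).

A finitely generated module is generated by one element, so (1) and (2) give the
first statement of (3). The map in (3) is injective by (1). The image of any
$\psi\colon M\to\BE_\dagger(-,A)$ is the image of a monomorphism
$\langle-,q'\rangle\colon M'\to\BE_\dagger(-,A)$. Thus
$\psi=\langle\phi(-),q'\rangle=\langle-,\phi^\dagger q'\rangle$ for some $\phi$,
which proves surjectivity.

In (4), $a_*$ maps the submodule generated by $\langle p,q\rangle$ into the one
generated by $\langle p',q'\rangle$. By (1) this defines $\phi\colon M\to M'$
with $\phi p=p'c$, and this equation determines $\phi$. Then
$\langle p,\phi^\dagger q'\rangle=\langle p'c,q'\rangle=\langle p,aq\rangle$,
so $\phi^\dagger q'=aq$ by (1).
\end{proof}

\subsection{Fundamental classes}

Fix a bi-Serre duality $(\CM,\dagger)$ and a short exact sequence
\[
\sigma\colon\quad 0\to M'\to M\to M''\to0
\]
in $\CM$. We regard $M''^\dagger$ as the kernel of $M^\dagger\to M'^\dagger$.
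Choose a short exact sequence $0\to P'\to P\to P''\to0$ of projective
resolutions of $\sigma$, and put
$F=\Ker(P\otimes M^\dagger\to P''\otimes M'^\dagger)$. There is a degreewise
surjective chain map
\begin{equation}\label{eq:F}
F\longrightarrow(P'\otimes M'^\dagger)\oplus(P''\otimes M''^\dagger).
\end{equation}
Together with the inclusion $F\subseteq P\otimes M^\dagger$, it induces
\begin{equation}\label{eq:rho}
H_d(F)\longrightarrow
\Tor_d(M',M'^\dagger)\oplus\Tor_d(M,M^\dagger)\oplus\Tor_d(M'',M''^\dagger).
\end{equation}
Any two resolutions of $\sigma$ map to each other over $\sigma$, so the image of
\eqref{eq:rho} depends only on $\sigma$.

\begin{definition}\label{def:fundamental}
A family $\theta=(\theta_M)_{M\in\CM}$ with $\theta_M\in\Tor_d(M,M^\dagger)$ is
\begin{itemize}
\item \emph{natural} if $\phi_*\theta_M=(\phi^\dagger)_*\theta_{L}$ in
$\Tor_d(L,M^\dagger)$ for every $\phi\colon M\to L$ in $\CM$;
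\item \emph{additive at $\sigma$} if $(\theta_{M'},\theta_M,\theta_{M''})$ lies
in the image of \eqref{eq:rho}.
\end{itemize}
It is a \emph{fundamental class} of dimension $d$ if it is natural, additive at
every $\sigma$, and every $\theta_M$ is nondegenerate. An \emph{isomorphism}
$(\CM,\dagger,\theta)\to(\CM,\dagger',\theta')$ is a natural isomorphism
$\dagger\to\dagger'$ carrying $\theta$ to $\theta'$.
\end{definition}

Additivity is the vanishing of a secondary operation, which is the counterpart
here of the naturality defect product of \cite{DM26b}.

\begin{lemma}\label{lem:obstruction}
A natural family $\theta$ is additive at $\sigma$ if and only if a certain
element
\[
o_\sigma(\theta)\in\Cok\bigl(\Tor_{d+1}(M,M'^\dagger)\oplus
\Tor_{d+1}(M'',M^\dagger)\to\Tor_{d+1}(M'',M'^\dagger)\bigr),
\]
which depends linearly on $\theta$, is zero.
\end{lemma}
\begin{proof}
Choose cycles $u',u,u''$ representing $\theta_{M'},\theta_M,\theta_{M''}$. We
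use the same letters for their images. By naturality there are chains $y'$ of
$P\otimes M'^\dagger$ and $y''$ of $P''\otimes M^\dagger$ with
$\partial y'=u-u'$ and $\partial y''=u-u''$. In $P''\otimes M'^\dagger$ both
$u'$ and $u''$ vanish, so $y'-y''$ is a cycle there. Its class
$o_\sigma(\theta)$ in the cokernel does not depend on the chosen cycles and
chains.

If $\theta$ is additive at $\sigma$, we can take $y'=y''=0$. Conversely, if
$o_\sigma(\theta)=0$, we can alter $y'$ and $y''$ by cycles so that their images
agree. They then have a common preimage $y$ in $P\otimes M^\dagger$. The cycle
$u-\partial y$ lies in $F$ and has image $(u',u'')$ under \eqref{eq:F}.
\end{proof}

A \emph{filtered marked complex} for $\sigma$ consists of a degreewise split
exact sequence of complexes $0\to X'\to X\to X''\to0$ and a marking $(p,q)$ of
$X$ for $(M,M^\dagger)$, such that the images of $p$ in $M''(X'_0)$ and of $q$
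in $M'^\dagger(X''_d)$ vanish. It induces markings of $X'$ for
$(M',M'^\dagger)$ and of $X''$ for $(M'',M''^\dagger)$.

\begin{lemma}\label{lem:horseshoe}
\begin{enumerate}
\item A family $\theta$ is additive at $\sigma$ if and only if there is a
filtered marked complex in which $X',X,X''$ have the classes
$\theta_{M'},\theta_M,\theta_{M''}$.
\item Suppose that this holds. Let $(X',p',q')$ and $(X'',p'',q'')$ be models of
$\theta_{M'}$ and $\theta_{M''}$, and let $\tilde p\colon X''_0\to M$ lift
$p''$. Then these models are the outer terms of a filtered marked complex whose
middle term is a model of $\theta_M$ with $p=(p',\tilde p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Given a filtered marked complex, choose $X'\to P'$ over $M'$ and extend it
to $X\to P$ over $M$. The image of $q$ is a cycle of $F$ with the required image
under \eqref{eq:rho}. Conversely, take $P'$ and $P''$ to be termwise direct sums
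of representable modules. A $d$-cycle of $F$ involves only finitely many
summands. It is therefore carried by a subcomplex of $P$ consisting of finitely
many summands in each of the degrees $0,\dots,d$, and this subcomplex is a
filtered marked complex.

(2) Extend $X'$ and $X''$ to projective resolutions $P'$ and $P''$. The
horseshoe lemma gives $P$ with augmentation $(p',\tilde p)$. Let $X$ be its part
in degrees $\leq d$. Choose a cycle $q\in F_d$ mapping to
$(\theta_{M'},\theta_M,\theta_{M''})$. Since \eqref{eq:F} is surjective in
degree $d+1$, we can alter $q$ by a boundary so that its image is exactly
$(q',q'')$. Then $(X,p,q)$ is resolving of class $\theta_M$. The augmented
complex $X^*\to M^\dagger$ is an extension of $X'^*\to M'^\dagger$ by
$X''^*\to M''^\dagger$, so $X$ is also coresolving.
\end{proof}

The notion of a filtered marked complex is left--right symmetric. By
Remark~\ref{rem:symmetry} and Lemma~\ref{lem:horseshoe}(1), so is the notion of
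a fundamental class.

\section{Classifying exangulated structures}

\subsection{Additivity and mapping cones}

Let $(\CM,\dagger)$ be a bi-Serre duality. Take $M\in\CM$, generators
$p\in M(D)$ and $q\in M^\dagger(A)$, and a morphism $c\colon C\to D$. Let $M'$
be the image of $pc$ and put $M''=M/M'$. Every short exact sequence $\sigma$ in
$\CM$ arises in this way. Denote by $\bar p\in M''(D)$ and
$\bar q\in M'^\dagger(A)$ the images of $p$ and $q$.

\begin{proposition}\label{prop:cone}
Let $\theta$ be a family of nondegenerate classes. Let $(Y,p,q)$ and
$(X,pc,\bar q)$ be models of $\theta_M$ and $\theta_{M'}$, and put
$x=\partial^X_d$. Then $xq$ is a generator of $M''^\dagger$, and the following
conditions are equivalent.
\begin{enumerate}
\item $\theta$ is additive at $\sigma$.
\item There is a chain map $f\colon X\to Y$ with $f_d=\id$ and $f_0=c$ such that
$(\cone(f),\bar p,xq)$ is a model of $\theta_{M''}$.
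\end{enumerate}
\end{proposition}
\begin{proof}
The kernel of $\bar q\colon A^*\to M'^\dagger$ is generated by $x$, and
$q\colon A^*\to M^\dagger$ is surjective. Hence $xq$ generates $M''^\dagger$.

(2) $\Rightarrow$ (1):
Put $Z_i=X_i\oplus\cone(f)_i$, with the differential
$\begin{psmallmatrix}\partial&-\pi\\0&\partial\end{psmallmatrix}$, where
$\pi\colon\cone(f)_i\to X_{i-1}$ is the projection. The marks $(pc,p)$ and
$(q,xq)$ make $0\to X\to Z\to\cone(f)\to0$ a filtered marked complex. The
inclusions $Y_i\to Z_i$ for $i<d$, together with
$\begin{psmallmatrix}\id\\ x\end{psmallmatrix}\colon A\to A\oplus X_{d-1}$, form
a morphism of marked complexes $Y\to Z$. Thus $Z$ has class $\theta_M$, and
Lemma~\ref{lem:horseshoe}(1) applies.

(1) $\Rightarrow$ (2):
By Proposition~\ref{prop:nondeg}(2) there is a model $(W,\bar p,xq)$ of
$\theta_{M''}$. Lemma~\ref{lem:horseshoe}(2) gives a model $Z$ of $\theta_M$
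with
\[
Z_i=X_i\oplus W_i,\qquad
\partial^Z=\begin{pmatrix}\partial&\tau\\0&\partial\end{pmatrix},
\]
whose marks are $(pc,p)$ and $(q_1,xq)$, where $q-q_1\in M''^\dagger(A)$. Since
$xq$ is a generator, $q-q_1=uxq$ for some $u\colon W_d\to A$. After changing the
splitting of $Z_d$ by $u$, we may assume that $q_1=q$.

By Lemma~\ref{lem:lift} there is a chain map $(f,g)\colon Z\to Y$ which is
$(c,\id)$ in degree $0$ and $(\id,0)$ in degree $d$. Then $f\colon X\to Y$ is a
chain map with $f_d=\id$ and $f_0=c$, and
\[
\partial\tau+\tau\partial=0,\qquad f\tau+g\partial=\partial g,\qquad g_d=0.
\]
These identities say that
$h=\begin{psmallmatrix}-\tau\\ g\end{psmallmatrix}\colon W\to\cone(f)$ is a
chain map. We have $h_0=\id$. Since $(q,xq)$ is a cycle, we also have
$h_d(xq)=-\tau(xq)=xq$. So $h$ is a morphism of marked complexes, and
$(\cone(f),\bar p,xq)$ has class $\theta_{M''}$.

It remains to prove exactness. The complex $\cone(f)$ is a subcomplex of the
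usual mapping cone, with contractible quotient $A\xto{\id}A$. Since $H_0(f)$ is
the inclusion $M'\to M$, the long exact homology sequence shows that $\cone(f)$
is resolving. Hence $H^i(\cone(f)^*)=\Ext^i(M'',\CC)=0$ for $0<i<d$. Finally,
let $v\colon X_{d-1}\to U$ satisfy $vxq=0$. As $Y$ is coresolving,
$vx=w\partial^Y_d=wf_{d-1}x$ for some $w$. As $X$ is coresolving, $v-wf_{d-1}$
factors through $\partial^X_{d-1}$. Therefore $v$ factors through the top
differential of $\cone(f)$, and $\cone(f)$ is coresolving.
\end{proof}

If $\rho=\langle p,q\rangle$, then
\begin{equation}\label{eq:reduced}
c^*\rho=\langle pc,\bar q\rangle\qquad\text{and}\qquad
x_*\rho=\langle\bar p,xq\rangle
\end{equation}
are reduced symbols on $M'$ and $M''$. This will identify condition (2) with
(EA2).

\subsection{Proof of the classification theorem}

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item If $(\BE,\fs)$ is an $n$-exangulated structure on $\CC$, then
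$\BE\cong\BE_\dagger$ for a bi-Serre duality $(\CM,\dagger)$, which is unique up
to isomorphism.
\item Let $(\CM,\dagger)$ be a bi-Serre duality. For a fundamental class
$\theta$ of dimension $n+1$ and a reduced symbol $\langle p,q\rangle$ on $M$,
put
\[
\fs_\theta\langle p,q\rangle=\{X\mid(X,p,q)\text{ is a model of }\theta_M\}.
\]
Then $\theta\mapsto\fs_\theta$ is a bijection from the fundamental classes of
dimension $n+1$ to the realizations $\fs$ for which $(\BE_\dagger,\fs)$ is
$n$-exangulated.
\end{enumerate}
Consequently, $(\CM,\dagger,\theta)\mapsto(\BE_\dagger,\fs_\theta)$ induces the
bijection of Theorem~\ref{thm:A}.
\end{theorem}

We divide the proof into three lemmas. The first rests on known properties of
defects \cite{Oga21,Eno21,GNP21,HMZZ21}; we prove it for completeness.

\begin{lemma}\label{lem:defects}
Let $(\BE,\fs)$ be $n$-exangulated. Let $\CM$ consist of the modules isomorphic
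to finitely generated submodules of the $\BE(-,A)$, and put
$M^\dagger(A)=\Hom(M,\BE(-,A))$. Then $(\CM,\dagger)$ is a bi-Serre duality, and
$\langle p,q\rangle\mapsto q(p)$ is an isomorphism $\BE_\dagger\to\BE$.
\end{lemma}
\begin{proof}
For $\delta\in\BE(C,A)$, let $M_\delta\subseteq\BE(-,A)$ and
$N_\delta\subseteq\BE(C,-)$ be the submodules generated by $\delta$. These are
the \emph{defects} of $\delta$, and they are finitely presented by (R1). The
finitely generated submodules of $M_\rho$ are the $M_{c^*\rho}$. Thus $\CM$ is
contained in $\coh\CC$ and is closed under subobjects there.

Let $Y\in\fs(\rho)$, $X\in\fs(c^*\rho)$ and $x=\partial_d^X$. By (EA2),
$x_*\rho$ is realized by a complex with deflation $(c,\partial_1^Y)$. By (R1),
the sequence
\begin{equation}\label{eq:defects}
0\to M_{c^*\rho}\to M_\rho\xto{x_*}\BE(-,X_{d-1})
\end{equation}
is therefore exact. So $\CM$ is closed under quotients in $\coh\CC$.

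Let $0\to M'\to M\to M''\to0$ be exact with $M',M''\in\CM$, and choose a
generator $p\colon C\to M$. By (R1), there are deflations $g\colon B\to C$ with
image $\Ker(C\to M'')$ and $g'\colon B'\to B$ with image $\Ker(pg)$. The image
of $gg'$ is $\Ker p$. By (EA1), $M$ is the cokernel of a deflation, so it lies
in $\CM$. Hence $\CM$ is a Serre subcategory. Dually, the $N_\delta$ form a
Serre subcategory of $\coh\CC^{\op}$.

Now let $X\in\fs(\delta)$. Apply \eqref{eq:defects} to
$\rho=(\delta,\rho_0)\in\BE(C\oplus D,A)$, with $\rho_0$ arbitrary and $c$ the
inclusion of $C$. This gives the first of the equalities
\[
M_\delta=\Ker\bigl(\BE(-,A)\to\BE(-,X_{d-1})\bigr),\qquad
N_\delta=\Ker\bigl(\BE(C,-)\to\BE(X_1,-)\bigr),
\]
and the second is dual. Since $M_\delta=\Cok\partial_1$, evaluation at $\delta$
identifies $M_\delta^\dagger$ with $N_\delta$. Dually, it identifies
$C'\mapsto\Hom(N_\delta,\BE(C',-))$ with $M_\delta$. Under these identifications
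both biduality maps fix $\delta$, so they are isomorphisms. Hence $\dagger$ is a
bi-Serre duality.

The map $\BE_\dagger\to\BE$ is surjective because $\delta\in M_\delta$. It is
injective by Lemma~\ref{lem:symbols}(2), since $q(p)=0$ implies $q=0$ when $p$
is a generator.
\end{proof}

\begin{lemma}\label{lem:to_class}
If $(\BE_\dagger,\fs)$ is $n$-exangulated, there is a unique fundamental class
$\theta$ such that $(X,p,q)$ is a model of $\theta_M$ whenever
$\langle p,q\rangle$ is a reduced symbol on $M$ and
$X\in\fs\langle p,q\rangle$.
\end{lemma}
\begin{proof}
By (R1) and Lemma~\ref{lem:symbols}(1), each such $(X,p,q)$ is an exact marked
complex. Let $(Y,p',q')$ be another one, belonging to $L\in\CM$, and let
$\phi\colon M\to L$. Since $p'$ and $q$ are generators, there are $c$ and $a$
with $p'c=\phi p$ and $aq=\phi^\dagger q'$. Then
$a_*\langle p,q\rangle=c^*\langle p',q'\rangle$. Axiom (R0) gives a morphism of
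marked complexes $(X,\phi p,q)\to(Y,p',\phi^\dagger q')$, whence
\[
\phi_*[X,p,q]=(\phi^\dagger)_*[Y,p',q'].
\]
For $\phi=\id$ this shows that $\theta_M=[X,p,q]$ depends only on $M$. For
arbitrary $\phi$ it shows that $\theta$ is natural. Additivity follows from
(EA2), \eqref{eq:reduced} and Proposition~\ref{prop:cone}.
\end{proof}

\begin{lemma}\label{lem:to_structure}
If $\theta$ is a fundamental class, then $(\BE_\dagger,\fs_\theta)$ is
$n$-exangulated. Its deflations are the morphisms whose cokernel, as a module,
lies in $\CM$.
\end{lemma}
\begin{proof}
By naturality and Lemma~\ref{lem:symbols}(4), the class $\fs_\theta(\delta)$
does not depend on the reduced symbol chosen for $\delta$. It is nonempty by
Proposition~\ref{prop:nondeg}(2), and its members satisfy (R1) by
Lemma~\ref{lem:symbols}(1). It is closed under homotopy equivalences fixing the
end terms. By Lemma~\ref{lem:lift}, any two members are joined in both
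directions by chain maps fixing the end terms. For complexes satisfying (R1)
with the same $\delta$, such maps are homotopy equivalences
\cite[Proposition~2.21]{HLN21}. Thus $\fs_\theta(\delta)$ is a single
equivalence class.

(R0): Let $(X,p,q)$ and $(Y,p',q')$ be models with
$a_*\langle p,q\rangle=c^*\langle p',q'\rangle$, and take $\phi$ as in
Lemma~\ref{lem:symbols}(4). Then $(X,\phi p,q)$ is coresolving and
$(Y,p',\phi^\dagger q')$ is resolving. Their classes agree by naturality, so
Lemma~\ref{lem:lift} gives the required chain map.

(R2): The two complexes are models of $\theta_0=0$.

(EA1): The description of the deflations follows from
Proposition~\ref{prop:nondeg}(1). Let $g\colon B\to C$ and $g'\colon C\to D$ be
deflations, and let $K\to C$ precede $g'$ in a conflation. The sequence of
modules
\[
K\to\Cok g\to\Cok(g'g)\to\Cok g'\to0
\]
is exact. Hence $\Cok(g'g)\in\CM$, and $g'g$ is a deflation.

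(EA2): This follows from Proposition~\ref{prop:cone} and \eqref{eq:reduced}.

The assertion on inflations and (EA2$^{\op}$) follow by left--right symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Lemma~\ref{lem:defects} together with Lemma~\ref{lem:symbols}(3).
The constructions of Lemmas~\ref{lem:to_class} and~\ref{lem:to_structure} are
mutually inverse, because a single model determines both $\theta_M$ and
$\fs\langle p,q\rangle$. This proves (2). By Lemma~\ref{lem:symbols}(3), an
isomorphism $\BE_\dagger\to\BE_{\dagger'}$ forces $\CM=\CM'$ and is induced by a
unique isomorphism $\dagger\to\dagger'$. It carries $\fs_\theta$ to
$\fs_{\theta'}$ exactly when the latter carries $\theta$ to $\theta'$.
\end{proof}

\begin{example}\label{ex:exact}
Suppose that $M$ has a projective resolution $0\to X_d\to\cdots\to X_0$ in $\CC$
and that $\Ext^i(M,\CC)=0$ for $0\leq i<d$. Then
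$\Tor_d(M,N)=\Hom(\Ext^d(M,\CC),N)$. Thus all inflations are monomorphisms and
all deflations are epimorphisms exactly when $\CM$ consists of such modules and
$\theta$ is an isomorphism $\Ext^d(-,\CC)\to\dagger$. In this case $\CM$
determines $(\dagger,\theta)$ up to isomorphism, and additivity is automatic by
Lemma~\ref{lem:obstruction}. It only remains to require that $\CM$ and
$\Ext^d(\CM,\CC)$ be Serre subcategories. For $n=1$ this is the classification
in \cite{Eno18}; for general $n$ compare \cite{Kla24}.
\end{example}

\begin{example}\label{ex:angulated}
For an $(n+2)$-angulated category with suspension $\Sigma$, we have
$\CM=\mod\CC$ and $M^\dagger=\Hom(M,\Sigma-)$. Since $\Tr\Omega^nM$ is stably
the $\CC$-dual of $\Omega^{n+2}M$, the class $\theta$ is a stable isomorphism
$\Sigma^{-1}\cong\Omega^{n+2}$, as in \cite{Hel68,GKO13}.

For instance, let $R$ be a commutative local ring with maximal ideal
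$(t)\neq0$, where $t^2=0$, and residue field $k$. Take $\CC=\proj R$,
$\CM=\mod R$ and $\dagger=\Hom(-,R)$. A natural family is given by one scalar
$\theta_k\in k$, and it is nondegenerate when $\theta_k\neq0$. Every short exact
sequence is a direct sum of split ones and copies of $0\to k\to R\to k\to0$. The
latter has a resolution with
$\partial_i=\begin{psmallmatrix}t&(-1)^i\\0&t\end{psmallmatrix}$. The $d$-cycles
of $F$ are the pairs $(a,bt)$ with $a+(-1)^db=0$ in $k$. Hence a fundamental
class exists if and only if $n$ is even or $k$ has characteristic $2$. This
recovers the exotic examples of \cite{MSS07,BJT16}.
\end{example}

\subsection{The torsor of realizations}

Let $\underline{\CM}$ be the quotient of $\CM$ by the morphisms which factor
through projective $\CC$-modules. Let $\mathsf Z(\CM)$ be the set of natural
endomorphisms $z$ of the identity of $\underline{\CM}$ with the following
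property: every short exact sequence $0\to M'\to M\to M''\to0$ in $\CM$ has an
endomorphism whose components represent $z_{M'},z_M,z_{M''}$. These
endomorphisms are the exact lifts of \cite{HL26}. Clearly $\mathsf Z(\CM)$ is a
subring of the centre of $\underline{\CM}$.

\begin{theorem}\label{thm:torsor}
Let $\theta$ be a fundamental class for $(\CM,\dagger)$. Then
$z\mapsto z\theta=((z_M)_*\theta_M)_M$ is an isomorphism from $\mathsf Z(\CM)$
onto the group of natural additive families. It identifies
$\mathsf Z(\CM)^\times$ with the set of fundamental classes. The
$n$-exangulated structures with bifunctor isomorphic to $\BE_\dagger$ are
classified up to isomorphism by
\[
\Cok\bigl(\Aut(\id_{\CM})\to\mathsf Z(\CM)^\times\bigr).
\]
\end{theorem}
\begin{proof}
By the dual of Proposition~\ref{prop:nondeg}, $\theta_M$ induces isomorphisms
\begin{equation}\label{eq:represent}
\sHom(M,L)\cong\Tor_d(L,M^\dagger).
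\end{equation}
So every family is $z\theta$ for a unique family of stable endomorphisms $z_M$.
For $\phi\colon M\to L$, the two sides of the naturality condition for $z\theta$
correspond under \eqref{eq:represent} to $\phi z_M$ and $z_L\phi$. Hence
$z\theta$ is natural if and only if $z$ is. By the same proposition,
$(z\theta)_M$ is nondegenerate if and only if $z_M$ is invertible.

Fix $\sigma$. By Lemma~\ref{lem:horseshoe}(2) there is a filtered marked complex
$(X,p,q)$ whose three terms are models for $\theta$. If an endomorphism $\zeta$
of $\sigma$ represents $z$, then $(X,\zeta p,q)$ shows that $z\theta$ is
additive at $\sigma$.

Conversely, suppose that $z\theta$ is additive at $\sigma$. Extend
$0\to X''^*\to X^*\to X'^*\to0$ to a resolution of $\sigma^\dagger$, and use it
to express additivity over $\CC^{\op}$. We obtain a mark $\tilde p$ such that
$(X,\tilde p,q)$ is a filtered marked complex with classes given by $z\theta$.
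Since $M=\Cok\partial_1$, we have $\tilde p=\zeta p$ for an endomorphism $\zeta$
of $M$, and $\zeta$ preserves $M'=p(X'_0)$. By \eqref{eq:represent}, the
resulting endomorphism of $\sigma$ represents $z$. This proves the first
assertion.

If $z\in\mathsf Z(\CM)^\times$, then $z\theta$ is a fundamental class. If
$z\theta$ is a fundamental class, then the first assertion applied to $z\theta$
gives $z^{-1}\in\mathsf Z(\CM)$. Finally, every automorphism of $\dagger$ is
$\zeta^\dagger$ for some $\zeta\in\Aut(\id_\CM)$, and
$(\zeta^\dagger)_*\theta=\zeta_*\theta$ by naturality.
\end{proof}

\section{Comparison with exact dg structures}

From now on $n=1$.

\subsection{The fundamental class of an exact dg category}

Let $\A$ be a connective dg category with $H^0(\A)=\CC$. We identify
$\CC$-modules with the objects of $\CD(\A)$ having cohomology only in degree
zero, and we put $M^\vee=\RHom_\A(M,\A)$. Let $\CC_2(\A)$ consist of the
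$\CC$-modules $M$ which are perfect over $\A$ and for which
$M^\natural=\Sigma^2M^\vee$ has cohomology only in degree zero. We use the
following results of \cite[\S\S1.3--1.5 and 2.2]{Oga26}.
\begin{itemize}
\item The objects of $\CC_2(\A)$ are the totalizations $M_\xi$ of the homotopy
short exact sequences $\xi=(A\xto{f}B\xto{g}C,h)$ in $\A$. Totalization is
functorial.
\item The functor $\natural$ is a duality from $\CC_2(\A)$ to
$\CC_2(\A^{\op})$, and $M_\xi^\natural\cong M_{\xi^{\op}}$.
\item Exact dg structures $\CS$ on $\A$ correspond bijectively to the
\emph{bi-Serre} subcategories $\CM\subseteq\CC_2(\A)$, that is, those for which
$(\CM,\natural)$ is a bi-Serre duality. Here $\xi\in\CS$ if and only if
$M_\xi\in\CM$.
\end{itemize}
The extriangulated structure induced by $\CS$ is constructed in
\cite[\S4]{Che24}. The group $\BE_\CS(C,A)$ consists of the equivalence classes
of conflations $\xi$ with end terms $A$ and $C$. Morphisms act by homotopy
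pullback and pushout, and $[\xi]$ is realized by the underlying complex
$\bar\xi$ in $\CC$.

For a $\CC$-module $M$ which is perfect over $\A$ and a left $\CC$-module $N$,
there is a natural map
\begin{equation}\label{eq:beta}
\beta\colon\Hom_{\CD(\A^{\op})}(\Sigma^2M^\vee,N)\cong H^{-2}(M\lot_\A N)
\longrightarrow\Tor_2(M,N).
\end{equation}
The elements $\theta^\A_M=\beta(\id_{M^\natural})$, for $M\in\CC_2(\A)$, form a
natural family.

A homotopy short exact sequence $\xi$ gives canonical morphisms
$p_\xi\colon C\to M_\xi$ and $q_\xi\colon M_\xi\to\Sigma^2A$. The second is an
element of $M_\xi^\natural(A)$. The marked complex $(\bar\xi,p_\xi,q_\xi)$ is
resolving because $\xi$ is left exact, and it is coresolving by duality.
Moreover $M_\xi\lot_\A\CC\cong\bar\xi$, and in \eqref{eq:beta} the identity
corresponds to the cycle $q_\xi$, up to a universal sign. We normalize $\beta$
so that this sign is positive. Then $(\bar\xi,p_\xi,q_\xi)$ is a model of
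$\theta^\A_{M_\xi}$.

\begin{proposition}\label{prop:dg}
The extriangulated structure induced by $\CS$ corresponds under
Theorem~\ref{thm:main} to $(\CM,\natural,\theta^\A)$.
\end{proposition}
\begin{proof}
A morphism $\xi\to\xi'$ with end components $a$ and $c$ totalizes to a morphism
$\phi$ with $\phi p_\xi=p_{\xi'}c$ and $\phi^\natural q_{\xi'}=aq_\xi$.
Therefore $[\xi]\mapsto\langle p_\xi,q_\xi\rangle$ is a natural transformation
$\BE_\CS\to\BE_\natural$. It is additive because both functors are. It is
surjective because every symbol has the form $\langle p_\xi c,aq_\xi\rangle$. If
$\langle p_\xi,q_\xi\rangle=0$, then $M_\xi=0$, so $g$ splits in $\CC$ and
$[\xi]=0$. Thus it is an isomorphism. It respects the realizations by the
preceding paragraph.
\end{proof}

We say that a Quillen exact structure on $\CC$ \emph{lifts} to $\A$ if it is
isomorphic, as an extriangulated structure, to one induced by an exact dg
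structure on $\A$.

\begin{corollary}\label{cor:lift}
A Quillen exact structure on $H^0(\A)$ lifts to $\A$ if and only if all its
defects lie in $\CC_2(\A)$. The lift is unique.
\end{corollary}
\begin{proof}
Necessity and uniqueness hold because a lift has the same category $\CM$ of
defects. Conversely, suppose that $\CM\subseteq\CC_2(\A)$, and let
$M=M_\xi\in\CM$. Since $M$ has projective dimension at most $2$ over $\CC$, the
kernel $U$ of $f$ is a direct summand of $A$. So $U^*$ is a summand of
$M^\natural$. The corresponding idempotent is $\phi^\natural$ for some
$\phi\in\End(M)$, and
$\phi_*\theta^\A_M=(\phi^\natural)_*\theta^\A_M=0$. By the dual of
Proposition~\ref{prop:nondeg}, $\phi$ factors through a projective module. As
$\Hom(M,\CC)=0$, we get $\phi=0$ and $U=0$.

Thus $\bar\xi$ is a kernel--cokernel pair and $M^\natural\cong\Ext^2(M,\CC)$.
By Example~\ref{ex:exact}, $\CM$ is bi-Serre in $\CC_2(\A)$, and the induced
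structure is the given one.
\end{proof}

Both the exact dg structures on $\A$ and the Quillen exact structures on $\CC$
have a greatest element \cite[\S2.3]{Oga26}. By Corollary~\ref{cor:lift}, the
two posets meet in a common principal order ideal. It consists of the Serre
subcategories of the intersection of the two greatest categories of defects.

\subsection{Algebraic structures of finite type}

Let $k$ be an algebraically closed field, $\Lambda$ a basic finite-dimensional
$k$-algebra and $\CC=\proj\Lambda$. All structures, dualities and dg categories
are now $k$-linear. An extriangulated structure on $\CC$ is \emph{algebraic} if
it is isomorphic to one induced by an exact dg structure on some connective $\A$
with $H^0(\A)=\CC$.

A \emph{translation} on $\Lambda$ is an injective map $S\mapsto S^\dagger$ from
a set $\CX$ of isomorphism classes of simple right modules to the isomorphism
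classes of simple left modules, such that each $S\in\CX$ satisfies one of the
following conditions:
\begin{itemize}
\item $S$ and $S^\dagger$ are projective;
\item $\Ext^1(S,\Lambda)=0$ and $S^\dagger\cong\Tr\Omega S$.
\end{itemize}
Here $\Tr$ and $\Omega$ are formed with minimal resolutions, so in the second
case neither $S$ nor $S^\dagger$ is projective. By
Proposition~\ref{prop:nondeg}, one of the two conditions holds exactly when
$\Tor_2(S,S^\dagger)$ contains a nondegenerate class. Hence every extriangulated
structure $(\CM,\dagger,\theta)$ has a translation, obtained by restricting
$\dagger$ to the simple objects of $\CM$.

For a bi-Serre duality $(\CM,\dagger)$, let $\BU$ be the $\Lambda$-bimodule of
natural families $(u_M\in M\otimes_kM^\dagger)_{M\in\CM}$. Let $\mathbf B$ be
the minimal projective bimodule resolution of $\Lambda$. Then
$\BU\otimes_{\Lambda^e}\mathbf B$ is the complex of natural families in
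$M\otimes_\Lambda\mathbf B\otimes_\Lambda M^\dagger$. Passing to homology gives
\[
\chi\colon\HH_2(\Lambda,\BU)\longrightarrow\prod_{M\in\CM}\Tor_2(M,M^\dagger).
\]
A family lies in the image of $\chi$ when it is natural already at the level of
cycles.

The category $\CM$ is the module category of a quotient of $\Lambda$. So the
exact functor $M\mapsto\Hom_k(M^\dagger,k)$ is represented by a projective
object $G_0$ of $\CM$. By the Yoneda lemma,
\begin{equation}\label{eq:U}
M\otimes_kM^\dagger=\Hom_k(\Hom(G_0,M),M)\qquad\text{and}\qquad\BU\cong G_0.
\end{equation}
In particular, $\BU$ is finite-dimensional and maps onto $S\otimes_kS^\dagger$
for every simple $S\in\CM$.

\begin{theorem}\label{thm:finite}
\begin{enumerate}
\item An extriangulated structure $(\CM,\dagger,\theta)$ on $\proj\Lambda$ is
algebraic if and only if $\theta$ lies in the image of $\chi$.
\item Taking the translation is a bijection from the isomorphism classes of
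algebraic extriangulated structures on $\proj\Lambda$ to the translations on
$\Lambda$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:alg_HH}
If $(\CM,\dagger,\theta)$ is algebraic, then $\theta$ lies in the image of
$\chi$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:dg} we may assume that
$(\dagger,\theta)=(\natural,\theta^\A)$. Let $M\in\CM$. By Iyama's theorem
\cite{Iya03}, every finitely generated module over an Artin algebra is a summand
of one whose endomorphism algebra has finite global dimension. So we can choose
$G\in\CM$ with $M\oplus G_0$ as a summand such that $E=\End(G)$ has finite
global dimension. In $\CD(E^e)$ there is a morphism
\begin{equation}\label{eq:coev}
\Sigma^2E\to\Sigma^2\RHom_\A(G,G)\cong G\lot_\A G^\dagger\to
G\lot_\Lambda G^\dagger,
\end{equation}
which sends $1$ to $\theta_G$, with the sign chosen as for $\beta$.

Its target is represented by
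$L=G\otimes_\Lambda\mathbf B\otimes_\Lambda G^\dagger$, whose terms lie in
$\add(G\otimes_kG^\dagger)$. By \eqref{eq:U},
\[
\Ext^i_{E^e}(E,G\otimes_kG^\dagger)=\Ext^i_E(\Hom(G_0,G),G).
\]
Since $G_0\in\add G$, this is zero for $i>0$ and is $G_0\cong\BU$ for $i=0$.
Moreover, $E$ has finite projective dimension over $E^e$, because $k$ is
algebraically closed. Consequently
\[
\RHom_{E^e}(E,L)=\Hom_{E^e}(E,L)=\BU\otimes_{\Lambda^e}\mathbf B .
\]
Thus \eqref{eq:coev} defines $\Theta\in\HH_2(\Lambda,\BU)$ with
$\chi(\Theta)_G=\theta_G$. By naturality, $\chi(\Theta)_M=\theta_M$.

So the affine subspace $H_M=\{\Theta\mid\chi(\Theta)_M=\theta_M\}$ is nonempty
for every $M$. We have $H_M\cap H_{M'}=H_{M\oplus M'}$, and
$\HH_2(\Lambda,\BU)$ is finite-dimensional. Hence an $H_M$ of least dimension is
contained in all the others.
\end{proof}

We now attach a dg algebra to a translation $(\CX,\dagger)$. The construction is
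in the spirit of the dg Auslander algebras of \cite{KY16}. Write
$\Lambda=\widehat T_K(V)/I$, where $K$ is semisimple, $\widehat T_K(V)$ is the
completed path algebra of the quiver of $\Lambda$, and $R\subseteq I$ is a
$K$-bimodule of minimal relations. Let $R'$ be a $K$-bimodule with one basis
element $t_S$ for each projective $S\in\CX$, placed so that
$S\otimes_Kkt_S\otimes_KS^\dagger\neq0$. Put
\[
W=V\oplus\Sigma R\oplus\Sigma R',\qquad\Gamma=\widehat T_K(W).
\]
The continuous differential of $\Gamma$ is the inclusion on $\Sigma R$ and is
zero on $V\oplus\Sigma R'$. Then $\Gamma$ is connective and
$H^0(\Gamma)=\Lambda$. We take $\A=\add\Gamma$.

For $M\in\mod\Lambda$ there is an exact sequence of graded $\Gamma$-modules
\[
0\to M\otimes_KW\otimes_K\Gamma\to M\otimes_K\Gamma\to M\to0,
\]
in which $m\otimes w\otimes1\mapsto mw\otimes1-m\otimes w$. Indeed, exactness is
clear for simple $M$ and follows in general by induction on the length. Give the
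kernel its induced differential. The cone $\mathbf P(M)$ of the first map is a
functorial cofibrant resolution, with finitely many generators in degrees $0$,
$-1$ and $-2$. In particular, $M$ is perfect over $\Gamma$. We have
$\mathbf P(M)\otimes_\Gamma\Lambda=M\otimes_\Lambda\mathbf Q$, where
\[
\mathbf Q=\bigl(\Lambda\otimes_K(R\oplus R')\otimes_K\Lambda\to
\Lambda\otimes_KV\otimes_K\Lambda\to\Lambda\otimes_K\Lambda\bigr).
\]
This complex is the direct sum of the first three terms of $\mathbf B$
\cite{BK99} and of $\Lambda\otimes_KR'\otimes_K\Lambda$ in degree $2$. The same
statements hold for left modules. For a finite-dimensional left $\Lambda$-module
$N$, it follows that
\begin{equation}\label{eq:cycles}
\Hom_{\CD(\Gamma^{\op})}(\Sigma^2M^\vee,N)
=Z_2(M\otimes_\Lambda\mathbf Q\otimes_\Lambda N).
\end{equation}
The map $\beta$ drops the $R'$-component of a cycle and takes the homology class
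of the rest.

\begin{lemma}\label{lem:Gamma}
For $S\in\CX$ we have $\Sigma^2S^\vee\cong S^\dagger$ in $\CD(\Gamma^{\op})$.
The Serre subcategory $\CM$ generated by $\CX$ is bi-Serre in $\CC_2(\A)$.
\end{lemma}
\begin{proof}
Suppose first that $S$ is projective. Let $e$ and $e'$ be the primitive
idempotents belonging to $S$ and $S^\dagger$. Then $eW=We'$ is spanned by $t_S$.
So $S$ is the cone of $t_S\colon\Sigma e'\Gamma\to e\Gamma$, and $S^\dagger$ is
the cone of $t_S\colon\Sigma\Gamma e\to\Gamma e'$. These two cones are
interchanged by $\Sigma^2(-)^\vee$.

Now suppose that $S$ is not projective. Then $X=S\otimes_\Lambda\mathbf Q$ and
$Y=\mathbf Q\otimes_\Lambda S^\dagger$ are the first three terms of the minimal
resolutions of $S$ and $S^\dagger$. The complex $X^*$ is exact in the middle and
has cokernel $\Tr\Omega S$. Its differentials are radical, and $X_0^*$ is
indecomposable and maps nontrivially to $X_1^*$. Hence $X^*$ begins a minimal
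resolution of $\Tr\Omega S$.

By \eqref{eq:cycles}, an isomorphism $\Tr\Omega S\to S^\dagger$ gives a morphism
$\Sigma^2S^\vee\to S^\dagger$. Its image under $\Lambda\lot_\Gamma-$ is a chain
map $X^*\to Y$ lifting that isomorphism, so it is invertible by minimality. The
functor $\Lambda\lot_\Gamma-$ preserves the top cohomology of a perfect module,
and therefore reflects isomorphisms between perfect modules. This proves the
first assertion.

The categories $\CC_2(\A)$ and $\CC_2(\A^{\op})$ are closed under extensions of
modules, and $\natural$ and its inverse preserve short exact sequences. So
$\natural$ maps $\CM$ onto the Serre subcategory generated by the $S^\dagger$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Lemma~\ref{lem:Gamma} and Proposition~\ref{prop:dg}, each translation is the
translation of the algebraic structure $(\CM,\natural,\theta^\A)$ obtained from
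$\Gamma$. In view of Lemma~\ref{lem:alg_HH}, both assertions follow once we
prove the following: if a structure $(\CM,\dagger,\theta)$ has this translation
and $\theta$ lies in the image of $\chi$, then it is isomorphic to
$(\CM,\natural,\theta^\A)$.

A Hochschild cycle lifting $\theta$ is a natural family of cycles
$u_M\in Z_2(M\otimes_\Lambda\mathbf Q\otimes_\Lambda M^\dagger)$ with
$\beta(u_M)=\theta_M$. If $S\in\CX$ is not projective, then $\theta_S\neq0$ by
\eqref{eq:represent}, and so $u_S\neq0$. For each projective $S\in\CX$, we can
use \eqref{eq:U} to add a natural family in $M\otimes_Kkt_S\otimes_KM^\dagger$
which is nonzero at $S$. This does not change $\beta(u_M)$. Hence we may assume
that $u_S\neq0$ for all $S\in\CX$.

By \eqref{eq:cycles}, $u$ is a natural transformation $\natural\to\dagger$ of
exact functors on $\CM$. By Lemma~\ref{lem:Gamma} it is invertible on simple
objects, and hence on all objects. Finally,
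$(u_M)_*\theta^\A_M=\beta(u_M)=\theta_M$, so $u$ is the required isomorphism.
\end{proof}

Theorem~\ref{thm:main} needs no finiteness assumption. Our proof of
Theorem~\ref{thm:finite}, however, uses finite type in both directions, and we
have no criterion for algebraicity in general.

\begin{question}
For an arbitrary idempotent complete additive category $\CC$, which conditions
on a fundamental class are equivalent to its being of the form $\theta^\A$ for a
connective dg category $\A$ with $H^0(\A)=\CC$?
\end{question}

\end{document}
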